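# Exact scales of Fock-space localization in the interacting random Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interacting random-field Ising chain of length $L$ when the disorder $W$ grows with $L$. Without any assumption on level statistics, we prove that all eigenstates converge in norm to explicit product states if $W/\sqrt L\to\infty$, and that this condition is sharp. In the same regime we reduce the participation entropy of every eigenstate to a sum of single-spin terms. This proves the scales of Fock-space localization proposed by De Tomasi, Khaymovich, Pollmann and Warzel: $W\sim L$ for $q>1/2$, $W\sim L\log L$ for $q=1/2$, and $W\sim L^{1/2q}$ for $q<1/2$. It also gives the exact constants and fluctuations. At $W=L/\lambda$ there is a smooth crossover, in which the mean inverse participation ratio tends to $e^{-\pi\lambda/4}$ and the radial probability distribution becomes Poissonian. As a by-product, any finite-size threshold for ergodicity is $O(\sqrt L)$.

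## I. INTRODUCTION

Strong disorder can prevent an interacting quantum system from thermalizing [2,3]. This many-body localization (MBL) is often described as a localization problem in Fock space [4], where the spread of an eigenstate is measured by the fractal dimensions $D_q$. Numerics and resonance counting indicate that $D_q>0$ at any fixed disorder [5–8]. To confine an eigenstate to a bounded number of configurations, the disorder must therefore grow with the system size.

De Tomasi, Khaymovich, Pollmann and Warzel [1] asked how fast it must grow in the random Ising chain. They computed the scaling for decoupled spins and supported it for the interacting chain by exact diagonalization. By comparison with the quantum random energy model, they also argued that the critical disorder for ergodicity grows at most as $\sqrt L\log L$. This would exclude the linear drift reported for related chains [9,10].

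The available theorems do not settle these claims. Imbrie's construction [11] and its recent developments [12,13] give MBL at fixed strong disorder under the unproved assumption of limited level attraction. Reference [13] removes this assumption for bond distributions that are singular at zero. De Roeck, Giacomin, Huveneers and Prośniak [14] prove localization unconditionally on an event free of all resonances. In our units its probability is at least $\exp(-CW^{-c'}L)$, with an unspecified small $c'>0$. That event excludes the single-spin resonances, which are present for $W\lesssim L$ and produce the Fock-space structure in question.

Here we solve the problem for $W\gg\sqrt L$, including those resonances. The proof uses local Schrieffer–Wolff transformations [15]. From Refs. [11,14] we take the separation of diagrams into strongly and weakly overlapping ones, the joint probabilistic estimate of denominators, and the expansion of a denominator in distant spins. Our scheme differs in two ways. Each step has a high but fixed order. Moreover, every probabilistic estimate concerns exact spectra of subchains, so the renormalized Hamiltonian is never differentiated with respect to the disorder.

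Section II introduces the model and Sec. III presents the results. Sections IV and V treat resonances at short and long distances. Section VI derives the Fock-space structure, Sec. VII treats weaker disorder, and Sec. VIII concludes.

## II. MODEL AND METHODS

We consider the Hamiltonian of Ref. [1], with open ends:
$$H=\sum_{i=1}^L (X_i+h_iZ_i)+\sum_{i=1}^{L-1}J_iZ_iZ_{i+1}.\tag{1}$$
Here $X_i,Y_i,Z_i$ are Pauli matrices. The $h_i$ are independent and uniform on $[-W,W]$, with $W=W(L)\ge1$. The couplings are arbitrary with $|J_i|\le J$. Random couplings independent of the fields, such as the $J_i\in[0.8,1.2]$ of Ref. [1], are covered by conditioning. We write "w.h.p." for "with probability tending to one as $L\to\infty$".

For a normalized state $\psi$ and $q>0$, $q\ne1$, define
$$\mathrm{IPR}_q=\sum_{\sigma\in\{\pm1\}^L}|\langle\sigma|\psi\rangle|^{2q},\qquad S_q=\frac{\log \mathrm{IPR}_q}{1-q}=D_q\,L\log2 .$$
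Fock-space localization means that $S_q$ stays bounded.

**Product states.** A configuration $\sigma$ defines local fields and angles $|\theta_i|<\pi$ by
$$\xi_i=h_i+J_{i-1}\sigma_{i-1}+J_i\sigma_{i+1},\qquad(\cos\theta_i,\sin\theta_i)=\frac{\operatorname{sgn}h_i}{\sqrt{1+\xi_i^2}}\,(\xi_i,1).$$
Put $\varphi_\sigma=\bigotimes_i e^{-\mathrm i\theta_iY_i/2}|\sigma_i\rangle$. Then $S_q(\varphi_\sigma)=\sum_is_q(\xi_i)$, where
$$s_q=\frac{\log[p^q+(1-p)^q]}{1-q},\qquad p(\xi)=\frac12\Big(1-\frac{|\xi|}{\sqrt{1+\xi^2}}\Big).\tag{2}$$

Let $G_i=e^{-\mathrm i\theta_iY_i/2}$ be the same rotation, now controlled by the operators $Z_{i\pm1}$. Set $t_i=(1+|h_i|)^{-1}$ and $\epsilon_i=\operatorname{sgn}(h_i)\sqrt{1+h_i^2}$. Then $|\theta_i|\le Ct_i$, and $\theta_i$ changes by at most $Ct_i^2$ when a neighbor flips. Also $\mathbb E t_i=\log(1+W)/W$ and $\mathbb Et_i^2\le1/W$.

**Lemma 1.** *Up to an error $O(t_i^2)$ supported on $\{i-1,i,i+1\}$, the map $H\mapsto G_i^\dagger HG_i$ deletes $X_i$ and replaces $h_i$ by $\epsilon_i$. The same holds if such replacements have already been made at other sites.*

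*Proof.* The gate commutes with all terms except $X_i+\xi_iZ_i$ and $X_{i\pm1}$. It is within $Ct_i^2$ of an uncontrolled rotation, so it changes $X_{i\pm1}$ by $O(t_i^2)$. It maps $X_i+\xi_iZ_i$ to $\operatorname{sgn}(h_i)\sqrt{1+\xi_i^2}\,Z_i=(\xi_i-h_i+\epsilon_i)Z_i+O(t_i^2)$. ∎

We repeatedly use the following elementary fact.

**(F)** If $D$ is diagonal with level spacings at least $g$, and $V$ is Hermitian with $\|V\|\le g/4$, then $D+V$ has simple spectrum. Its eigenvalues are within $\|V\|$ of those of $D$, and its eigenvectors are within $C\|V\|/g$ of the basis vectors.

**Boxes and local families.** A *box* $B$ is an interval of sites, and $H_B$ contains the terms of $H$ inside $B$. The gates $G_i$ and the states $\varphi_{B,\sigma}$ of a box use only its own couplings.

A *local family* $O$ consists of operators $O^I$ acting on boxes $I$, and we write $O_B=\sum_{I\subset B}O^I$. Conversely,
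$$O^{[x,y]}=O_{[x,y]}-O_{[x+1,y]}-O_{[x,y-1]}+O_{[x+1,y-1]},\tag{3}$$
where empty boxes contribute zero. Assigning $[O^I,\tilde O^{I'}]$ to $I\cup I'$ makes the commutator of two families a family.

A *piece on $I$* is an assignment $B\mapsto O_B$ that acts on $B\cap I$, depends on $B$ only through $B\cap I$, and vanishes if this set is empty. By Eq. (3), it is a family with terms only inside $I$, each of norm at most $4\sup_B\|O_B\|$.

A *local circuit* has a bounded number of layers of disjoint gates, each gate being the identity plus a piece of bounded length. "Bounded" means independent of $L$.

## III. RESULTS

**Theorem 1.**

*(a) If $W/\sqrt L\to\infty$, then w.h.p. the spectrum of $H$ is simple, and its normalized eigenvectors can be labeled $\psi_\sigma$ so that*
$$\max_\sigma\|\psi_\sigma-\varphi_\sigma\|\to0\quad\text{in probability}.$$

*(b) Suppose the $|J_i|$ are bounded away from zero. There is $\eta_0>0$ such that, with probability at least $1-(1-W^{-2})^{\lfloor L/2\rfloor}$, every eigenvector is at distance at least $\eta_0$ from every product state.*

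The probability in (b) stays positive for $W=O(\sqrt L)$, so the condition in (a) is sharp.

Part (a) implies $L^{-1}\sum_i\langle Z_i\rangle^2\to1$ in every eigenstate, whereas $\langle Z_i\rangle=0$ at infinite temperature. Eigenstate thermalization therefore fails whenever $W\gg\sqrt L$. This proves the upper bound on the critical disorder suggested in Ref. [1] and removes its logarithm.

Convergence in norm does not determine an exponentially small $\mathrm{IPR}_q$, nor any moment with $q<1$. The next theorem does.

**Theorem 2.** *Fix $q>0$, $q\neq1$, and put $\gamma=\min(2q,1)$. Let $W/\sqrt L\to\infty$, with $W$ at most polynomial in $L$. Then w.h.p.*
$$\max_\sigma\Big|S_q(\psi_\sigma)-\sum_is_q(\xi_i(\sigma))\Big|\le LW^{-2\gamma}\log^3W.\tag{4}$$

**Corollary 3.** *Assume the hypotheses of Theorem 2. In (a) and (b), let $\sigma$ be chosen independently of the fields, for instance uniformly.*

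*(a) If $q>1/2$ and $L/W\to\lambda\in[0,\infty)$, then $S_q(\psi_\sigma)$ has a compound Poisson limit: for $u\ge0$,*
$$\mathbb E\,e^{-uS_q}\to\exp\Big[-\frac\lambda2\int_{\mathbb R}\big(1-e^{-us_q(\xi)}\big)d\xi\Big].\tag{5}$$
*In particular, $\mathbb E\,\mathrm{IPR}_2\to e^{-\pi\lambda/4}$.*

*(b) If $q>1/2$ and $\sqrt L\ll W\ll L$, then*
$$\frac{S_q(\psi_\sigma)-\frac L{2W}\int_{-W}^Ws_q\,d\xi}{\big(\frac L{2W}\int_{\mathbb R}s_q^2\,d\xi\big)^{1/2}}\ \Rightarrow\ \mathcal N(0,1).$$
*In particular, $WD_2\to\pi(1-2^{-1/2})/\log2$ in probability.*

*(c) Uniformly in $\sigma$, in probability,*
$$S_{1/2}=(1+o(1))\frac LW\log\min(L,W),\qquad S_q=\frac{(1+o(1))\,L}{(1-q)(1-2q)(2W)^{2q}}\quad(q<\tfrac12).$$

*Proof.* In each case the error (4) is negligible on the stated scale. For fixed $\sigma$, the $\xi_i$ are independent and uniform on bounded shifts of $[-W,W]$.

For $q>1/2$, the function $s_q$ is bounded and integrable. Thus $\mathbb Ee^{-us_q(\xi_i)}=1-\frac{1+o(1)}{2W}\int(1-e^{-us_q})$, which gives (5). The shifts change the total mean by $O(L/W^2)$, and Lindeberg's theorem gives (b). The constants for $q=2$ follow from $e^{-s_2}=(\xi^2+\frac12)/(\xi^2+1)$.

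For (c), note that $|s_q(\xi_i)-s_q(h_i)|\le Ct_i^{1+2q}$ for all $\sigma$. The sum of these bounds has mean $O(L/W)$, so we may replace $\xi_i$ by $h_i$.

If $q<1/2$, then $W^{2q}s_q(Wy)\to(2|y|)^{-2q}/(1-q)$, dominated by $C|y|^{-2q}$. The law of large numbers applies.

If $q=1/2$, then $s_{1/2}(h)=\log[1+(1+h^2)^{-1/2}]$. Sites with $|h_i|<W/(L\sqrt{\log L})$ are absent w.h.p. Without them, the sum has mean $\frac LW[\log\min(L,W)+O(\log\log L)]$ and variance $O((L/W)^2\sqrt{\log L})$. ∎

A separate argument covers all weaker disorder, including fixed $W$.

**Proposition 4.** *If $L/W\to\infty$, the minimum of $S_q$ over all eigenvectors diverges in probability, for every $q$.*

Together these statements identify the scales of Fock-space localization as $L$, $L\log L$ and $L^{1/2q}$, for $q>1/2$, $q=1/2$ and $q<1/2$ respectively. The limit (5) is analytic in $\lambda$, so there is no critical value of $W/L$. In this window $D_q$ is not self-averaging, although no transition takes place.

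### A. Radial probability distribution

Following Ref. [1], let $\Pi(x)$ be the weight of an eigenstate at Hamming distance $x$ from its largest coefficient. We average over the disorder and over all eigenstates.

**Corollary 5.** *If $L/W\to\lambda\in(0,\infty)$, then $\Pi(x)\to e^{-\lambda/2}(\lambda/2)^x/x!$.*

*Proof.* In $\varphi_\sigma$ the distance is a sum of independent Bernoulli variables with parameters $p(\xi_i)$. Since $\int p=1$, the disorder average replaces each parameter by $(1+o(1))/2W$. This gives the Poisson limit.

The sum $\sum_ip(\xi_i)$ is tight, and $\min_i|\xi_i|$ is bounded away from zero in probability. Hence so is the gap between the two largest weights of $\varphi_\sigma$. By Theorem 1, $\psi_\sigma$ and $\varphi_\sigma$ have the same maximizer w.h.p., and their distributions approach each other in total variation. ∎

## IV. RESONANCES AT SHORT DISTANCES

In Secs. IV–VI we assume $W/\sqrt L\to\infty$. The constants are fixed in this order:

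1. absolute constants $R$ and $c$;
2. a perturbative order $P$;
3. an initial scale $\ell_0$;
4. a box length $m$.

Then $L$ is taken large. Constants $C$ may depend on all of these and on $J$ and $q$. Constants $C_P$ depend only on $P$. We put $\Gamma=L^{-0.55}$ and $\zeta=L^{-0.05}$.

### A. Short boxes

**Lemma 2.** *There are random numbers $a_B\ge\sum_{j,j+1\in B}t_jt_{j+1}$ such that w.h.p. the following hold for all boxes with $|B|\le m$.*

*(a) The level spacings of $H_B$ are at least $2\Gamma$.*

*(b) Its eigenvectors satisfy $\|\psi_{B,\sigma}-\varphi_{B,\sigma}\|\le Ca_B$.*

*(c) If $\sigma_x\ne\sigma'_x$, there is a site $i$ with $|i-x|\le1$ at which the expectations of $Z_i$ in $\psi_{B,\sigma}$ and $\psi_{B,\sigma'}$ differ by at least $1/L$.*

*Moreover, $\sum_Ba_B^2\to0$ in probability, and w.h.p. $\sum_Ba_B^\gamma\le LW^{-2\gamma}\log^{5/2}W$.*

*Proof.* There are at most $mL$ boxes, so we may discard events of probability $o(1/L)$ in each. Let $T=2J+3$. Discard the event, of probability $O(W^{-2})$, that two sites of $B$ have $|h|\le T$. Let $i$ be the site with the smallest $|h_i|$. The estimates below are made for fixed $i$ and then summed over $i$.

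Put $U_*=(\prod_{j\ne i}G_j)G_i$. Apply Lemma 1 at all $j\ne i$. The last rotation is then exact, so
$$U_*^\dagger H_BU_*=D_*+O(r),\qquad r=\sum_{j\ne i}t_j^2,$$
$$D_*(\sigma)=\sum_{j\ne i}\epsilon_j\sigma_j+\sigma_i\operatorname{sgn}(h_i)\sqrt{1+\xi_i^2}+(\text{bonds not touching }i).$$
Let $g$ be the smallest spacing of $D_*$, and let $u=\min(1,r/g)$.

A spacing $\Delta$ is of one of two kinds. If the configurations differ only at $i$, then $|\Delta|\ge2$. Otherwise they differ at some $j\ne i$, and $\Delta$ equals $\pm2\epsilon_j$ plus terms independent of $h_j$. In that case
$$\mathbb P\big(|\Delta|\le y,\ |h_j|\ge1\ \big|\ \text{other fields}\big)\le Cy/W.\tag{6}$$
For the first kind use $r\le\sum_{j\neq i}t_it_j$. For the second use $r\le mt_i^2$, and integrate over $h_j$ and then $h_i$. This gives
$$\mathbb Eu^2\le\frac C{W^2},\qquad\mathbb Eu\le\frac{C\log^2W}{W^2},\qquad\mathbb P(g\le4\Gamma)\le\frac{C\Gamma}W+\frac C{W^2}.$$

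Set $a_B=u+\sum t_jt_{j+1}$. It obeys the same two moment bounds as $u$. The claims on the sums follow from the inequalities of Jensen and Markov. In particular $\max_Ba_B\to0$, and (F) gives (a).

By (F), the eigenvectors are within $Cu$ of $U_*|\sigma\rangle$. Freeze the controls of the gates at $\sigma$, one at a time in the order in which they act. The change of $G_j$ has norm $O(t_j)$ and vanishes unless a neighbor is flipped. A neighbor is flipped with amplitude $O(t_{j\pm1})$. Hence, for any order of the gates,
$$\Big\|\prod_jG_j|\sigma\rangle-\varphi_{B,\sigma}\Big\|\le C\sum t_jt_{j+1}.\tag{7}$$
This proves (b).

For (c), suppose that $\sigma$ and $\sigma'$ differ at a site within distance one of $x$ that has $|h|>T$. By (b), the expectations there differ by at least one.

Otherwise $x=i$, and $\xi_i$ is the same for $\sigma$ and $\sigma'$. Since $Z_i$ commutes with $G_j$ for $j\ne i$, the expectations of $Z_i$ differ by at least $2|\xi_i|/\sqrt{1+\xi_i^2}-Cu$. Thus (c) can fail only if $|\xi_i|\le1$ and $g<1$, or if $|\xi_i|\le C(r+1/L)$. By (6), the first event has probability $O(W^{-2})$. Since $r$ does not involve $h_i$, the second has probability $O(W^{-2}+(LW)^{-1})$. ∎

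### B. A circuit of bounded depth

**Lemma 3.** *There is an absolute constant $c>0$ with the following property. For every $\ell_0$ and all large $m$, w.h.p. there is a local circuit $U^1$, with depth and gate lengths independent of $m$, such that*
$$U_B^{1\dagger}H_BU^1_B=D_B+V_B\quad\text{for all boxes }B.$$
*The family $D$ is diagonal, and*
$$\|D^I\|\le L^{1/2-2c|I|}\ \ (|I|\ge2),\qquad\|V^I\|\le L^{-2c\max(|I|,\ell_0)}.$$
*For $|B|\le m$, the spacings of $D_B$ are at least $1/L$, and $\|U_B^1|\sigma\rangle-\psi_{B,\sigma}\|\le C\zeta^{\ell_0}$.*

*Proof.* Call a site *hard* if $|h_i|\ge L^{0.3}$ and *soft* otherwise. Since $L(L^{0.3}/W)^6\to0$, w.h.p. no six consecutive sites are soft.

Apply $G_i$ at the even hard sites and then at the odd hard sites. By Lemma 1, $H_B$ becomes $H_B^0$ plus a finite-range family with terms $O(L^{-0.6})=O(\Gamma\zeta)$. Here $H_B^0$ commutes with $Z_i$ at all hard sites.

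Let $B'$ be a maximal run of soft sites of $B$, together with its hard neighbors in $B$. The hard rotations are $1+o(1)$. By Lemma 2 and (F), $H^0_{B'}$ has simple spectrum, with eigenvectors $\varphi_{B',\sigma}+o(1)$. These have definite hard spins, equal to those of $\sigma$. Mapping $|\sigma\rangle$ to them defines a gate on the run, controlled by its neighbors. This gate diagonalizes the terms of $H_B^0$ that touch the run.

Together these gates form a local circuit $U^0$ with
$$U_B^{0\dagger}H_BU_B^0=D_B^0+K_B .$$
Both families have range at most an absolute constant $R$. We have $\|K^I\|\le C\Gamma\zeta$, and $\|D^{0,I}\|\le CL^{0.3}$ for $|I|\ge2$. For $|B|\le m$, the spacings of $D_B^0$ are at least $\Gamma$, and $U_B^0|\sigma\rangle=\varphi_{B,\sigma}+o(1)$.

We now reduce the off-diagonal part of $K$, keeping $D^0$ fixed. Put $w(I)=(|I|+2R)/3R$. Suppose that $K$ has bounded range and
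$$\|K^I\|\le C\Gamma\min(\zeta,\zeta^{w(I)}),\qquad\|K^I_{\rm off}\|\le C\Gamma\zeta^k.\tag{8}$$
This holds initially with $k=1$.

For each $I$, let $S_B$ be the off-diagonal solution of $[S_B,D_B^0]=-K^I_{\rm off}$ if $I\subset B$, and put $S_B=0$ otherwise. This is a piece of length at most $|I|+2R$. Its denominators are spacings in a box of that length, so $\|S\|\le C\min(\zeta^k,\zeta^{w(I)})$ if $m$ is large.

Conjugate by all the gates $e^S$, arranged in a bounded number of layers. A gate has two effects:

- It adds to $D^0$ the term $-K^I_{\rm off}$, and a piece of length at most $|I|+2R$ and norm $O(\|S\|\,\|K^I\|)$.
- It adds to any overlapping piece $O$ a piece of norm $O(\|S\|\,\|O\|)$, longer than $O$ by at most $|I|+2R$.

Increasing the length by $|I|+2R$ increases $w$ by $w(I)$, so the first bound in (8) persists. The old off-diagonal terms cancel, and all other new pieces are $O(\Gamma\zeta^{k+1})$. Each piece generates a bounded number of others. Hence (8) holds with $k+1$.

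Stop at $k=\ell_0$, and put $D=D^0+K_{\rm diag}$ and $V=K_{\rm off}$. The norm bounds follow with $c=1/(120R)$, and the remaining claims follow from (F). All added gates are $1+o(1)$, so the labels agree with those of Lemma 2. ∎

The expectation of $Z_i$ in $U_B^1|\sigma\rangle$ depends only on the part of $B$ within a bounded distance of $i$. Lemma 2(c) therefore extends to boxes of any length:

**(T)** If $\sigma_x\ne\sigma'_x$, there is $i$ with $|i-x|\le1$ at which the expectations of $Z_i$ in $U_B^1|\sigma\rangle$ and $U_B^1|\sigma'\rangle$ differ by at least $1/(2L)$.

## V. RESONANCES AT LONG DISTANCES

We proceed through scales $\ell\to\ell'=P\ell/2$, where $P$ is even and $\ell_0$ is a multiple of $100$. At scale $\ell$ we assume $U_B^\dagger H_BU_B=D_B+V_B$ for all boxes. Here $D$ is diagonal and, for some $\kappa\in[c\log L,2c\log L]$:

- **(H1)** $\|D^I\|\le Le^{-\kappa|I|}$ for $|I|\ge2$, and $\|V^I\|\le e^{-\kappa\max(|I|,\ell)}$.
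- **(H2)** The spacings of $D_B$ are at least $L^{-c\ell/4}$ for $|B|\le\ell$.
- **(H3)** $\|U_B-U_B^1\|\le L^{-2}$.

Lemma 3 provides this at $\ell_0$, with $\kappa=2c\log L$. For $|B|\le\ell$, fact (F) shows that $H_B$ has simple spectrum. Its eigenvalues are within $L^{2-c\ell}$ of the $D_B(\sigma)$, and its eigenvectors are within $L^{-c\ell/2}$ of $U_B|\sigma\rangle$.

There are about $\log L/\log P$ steps. The task is to lose only an amount independent of $P$ from $\kappa$ in each, apart from a summable correction.

### A. Small denominators

Let $b=\ell/100$. A *level* is an ordered eigenvalue of some $H_B$ with $|B|\le4b$, regarded as a function of the fields.

A *triangular system* is a list $F_1,\dots,F_d$ of signed sums of levels, with sites $i_1,\dots,i_d$, such that:

- $F_j=E-E'+\tilde F_j$, where $E$ and $E'$ are levels of one box containing $i_j$;
- no box occurring in $\tilde F_j$, or in $F_1,\dots,F_{j-1}$, contains $i_j$.

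We consider systems with at most $C_P$ summands in total.

**Lemma 4.** *W.h.p., for all $b\le L$, every triangular system that uses $M$ distinct levels and has $|\partial F_j/\partial h_{i_j}|\ge L^{-2}$ for all $j$ satisfies*
$$\prod_j\max(1,|F_j|^{-1})\le L^{C_P}2^{24bM}.\tag{9}$$

*Proof.* The difference $E-E'$ is an eigenvalue of $H_B\otimes1-1\otimes H_B$. This matrix is affine in $h_{i_j}$ and has dimension at most $2^{8b}$. Fix the other fields. For all but finitely many $y$, the equation $E-E'=y$ then has at most $2^{8b}$ solutions, since they are roots of a nonzero polynomial.

By the change-of-variables formula, the set where $|F_j|\le\delta$ and the derivative condition holds has length at most $2\delta L^22^{8b}$. The average over $h_{i_j}$ of $\max(1,|F_j|^{-1/2})$, restricted to the derivative condition, is therefore at most $3L^22^{8b}$.

Integrate over $h_{i_d},\dots,h_{i_1}$ in this order. The restricted expectation of the product is at most $(3L^22^{8b})^d$, and $d\le M$. There are at most $L^{C_P}2^{4bM}$ systems with $M$ levels. Markov's inequality and a union bound give (9) after squaring. ∎

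From now on the argument is deterministic. Divide the chain into cells $\mathcal C_j$ of $b$ sites. Let $\sigma\ne\sigma'$ be configurations on $B$ that differ only within an interval of length $\ell'$. Write $\Delta_B=D_B(\sigma')-D_B(\sigma)$, and likewise for smaller boxes.

Let the rightmost flipped site $x$ lie in $\mathcal C_j$, and put $B_*=B\cap(\mathcal C_{j-2}\cup\dots\cup\mathcal C_{j+1})$. Then
$$\Delta_B=\Delta_{B_*}+\sum_{j'\le j-2}\big(\Delta_{B\cap(\mathcal C_{j'-1}\cup\mathcal C_{j'})}-\Delta_{B\cap\mathcal C_{j'}}\big)+O(L^3e^{-\kappa b}).\tag{10}$$
Indeed, a term $D^I$ that meets a flip is counted exactly once if $|I|\le b$, and at most once otherwise.

Omit the boxes without flips, and replace each remaining diagonal energy by its level. This gives a sum $F$ of at most $C_P$ levels, with $|\Delta_B-F|\le L^{4-cb}$. It involves only fields at sites $\le x+2b$.

By (T), (H3) and the Hellmann–Feynman formula, there is a site $i$ with $|i-x|\le1$ and $|\partial F/\partial h_i|\ge L^{-2}$. Among the boxes in (10), only $B_*$ contains $i$. Lemma 4 with $d=1$ applies. If $\ell_0$ is large in terms of $P$, the error $L^{4-cb}$ is negligible, and
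$$|\Delta_B|\ge|F|/2\ge L^{-C_P}e^{-C_P\ell}.\tag{11}$$

Denominators whose rightmost flips are more than $3b$ apart give a triangular system. By reflection, so do denominators whose leftmost flips are that far apart.

### B. One step

We construct $A=\sum_{k=1}^PA_k$ and $Q=\sum_{k=1}^PQ_k$ with $[A_k,D]=-Q_k$. Then
$$e^A(D+V)e^{-A}=D-Q+\Big(e^{\operatorname{ad}A}V-\sum_{j\ge1}\frac{(\operatorname{ad}A)^jQ}{(j+1)!}\Big).\tag{12}$$
Give $V$ order one, and give $A_k$ and $Q_k$ order $k$. Define $Q_k$ as the off-diagonal part of the order-$k$ terms of the bracket that have $|I|\le\ell'$. This involves only lower orders of $A$ and $Q$.

To obtain $A_k$, expand $Q_k^I$ in matrix units $|\sigma'\rangle\langle\sigma|$. In each box $B\supset I$, divide the unit by $\Delta_B$, which depends on the spins in $B\setminus I$. This is allowed by (11), and it makes $A$ anti-Hermitian.

By Eq. (3), the resulting terms live on intervals $I'\supset I$. If $I'$ extends $I$ by $\alpha$ sites on the left and $\beta$ on the right, its coefficient is the finite difference of $1/\Delta_B$ in the extended endpoints. By (H1), removing the left or right endpoint changes $\Delta$ by at most $Le^{-\kappa\alpha}$ or $Le^{-\kappa\beta}$, respectively. The mixed difference of $\Delta$ is at most $Le^{-\kappa(\alpha+\beta)}$. The coefficient is therefore bounded by
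$$3L^2e^{-\kappa(\alpha+\beta)}\mu^{-3},\tag{13}$$
where $\mu$ is the minimum of $1$ and the at most four values $|\Delta|$ involved.

Thus $A_k$ and $Q_k$ are sums of *diagrams*. A diagram is a tree, evaluated to a multiple of a matrix unit on an interval. It is built from the following parts.

- Its $k$ *leaves* are matrix units from $V$, on intervals $I_1,\dots,I_k$.
- A *commutator vertex* multiplies two subdiagrams in one of the two orders, and carries the union of their intervals. We keep only noncommuting pairs, so one of the two must flip a site in their overlap.
- A *division vertex* $v$ divides an off-diagonal subdiagram as above. It extends the interval by $\alpha_v+\beta_v$ sites and fixes the spins there.

We keep only nonzero diagrams. Define the *length*
$$n=\sum_e\max(|I_e|,\ell)+\sum_v(\alpha_v+\beta_v).$$
There are at most $L^{C_P}4^n$ diagrams of length $n$ and order at most $P$. By (H1) and (13), each has a coefficient of modulus at most
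$$L^{C_P}e^{-\kappa n}\prod_v\mu_v^{-3}.\tag{14}$$

Call a diagram on the interval $I$ *tight* if $n-|I|\le b$.

**Lemma 5.** *Every tight diagram satisfies $\prod_v\mu_v^{-1}\le L^{C_P}e^{C_1n}$, where $C_1$ is an absolute constant.*

*Proof.* The excess $n-|I|$ equals $\sum_e(\ell-|I_e|)_+$ plus the sizes of the overlaps at all commutator vertices. Hence every leaf has at least $99b$ sites, and subdiagrams with disjoint sets of leaves overlap in at most $b$ sites.

Number the leaves from left to right. The leaves of each subdiagram are consecutive, since a skipped leaf would lie inside its interval. Leaves $e$ and $e+2$ are at least $97b$ apart. The leaf ranges of division vertices are distinct, and any two are nested or disjoint.

Each such range is the largest one with its last leaf, or the largest one with its first leaf. Otherwise two larger ranges would cross. Consider the vertices of the first kind, which have distinct last leaves. The others are treated by reflection.

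Let $x_v$ be the rightmost site flipped by $v$, and let $e$ be its last leaf. We distinguish two types.

*Type 1: leaf $e$ flips a site beyond its first $b$ sites.* No earlier leaf can undo this flip, so $x_v\in I_e$. Among such vertices with a given parity of $e$, the $x_v$ are at least $97b$ apart.

*Type 2: all flips of leaf $e$, if any, lie in its first $b$ sites.* Then $x_v<\min I_e+b$. We claim that every division vertex $v'$ with a later last leaf has
$$x_{v'}\ge\min I_{e+1}\ge\min I_e+98b.$$
This is clear if $v'$ does not contain leaf $e$. Otherwise, consider the commutator vertex at which leaves $e$ and $e+1$ are first joined. The overlap there lies among the last $b$ sites of the left subdiagram, which flips none of them. So the right subdiagram flips a site in the overlap. This site lies among the first $b$ sites of $I_{e+1}$, and leaf $e+1$ is the only leaf that flips it. Hence $v'$ flips it too, which proves the claim.

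The division vertices thus fall into six classes. For each vertex, take the denominator of smallest modulus among those defining $\mu_v$. By Sec. V A, the corresponding sums $F$ form a triangular system within each class.

It remains to count their levels. Every box that occurs contains a flipped site, and so meets a leaf. There are $O(n/b)$ such boxes made of one, two or four full cells. In addition, $O(1)$ boxes per vertex are truncated by the box of the denominator.

Each of these boxes meets at most two leaves. Since the diagram is a nonzero product of matrix units, all its configurations arise from a single one by applying the flips of some leaves. So at most four configurations occur on each box. Hence $M=O(n/b)$ with an absolute constant. Apply (9) and the first inequality of (11) to each of the six classes. ∎

### C. Closing the induction

For a family graded by order, set
$$|\!|\!|O|\!|\!|=\sum_{k,I}e^{\kappa'\max(|I|,k\ell/2)}\|O_k^I\|,\qquad\kappa'=\kappa-3C_1-2-C_P'\frac{\log L}\ell,$$
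with $C_P'$ large. The exponent is subadditive, so $|\!|\!|[O,\tilde O]|\!|\!|\le2|\!|\!|O|\!|\!|\,|\!|\!|\tilde O|\!|\!|$.

The total decrease of $\kappa$ over all steps with $\ell<L$ is at most
$$(3C_1+2)\Big(1+\frac{\log L}{\log(P/2)}\Big)+\frac{2C_P'\log L}{\ell_0}.$$
Choosing first $P$ and then $\ell_0$ large makes this less than $c\log L$. Thus $\kappa'\ge c\log L$ throughout.

By (14) and Lemma 5, a tight diagram contributes at most $L^{C_P}e^{3C_1n-(\kappa-\kappa')n}$ to the norm.

For any other diagram, $n-\max(|I|,k\ell/2)>b$. This gains a factor $e^{-\kappa'b}$, which for large $L$ outweighs the loss $e^{C_P\ell}$ from using (11) at every vertex. So the same bound holds.

Summing over diagrams, all of which have $n\ge\ell$, gives
$$|\!|\!|A|\!|\!|,\ |\!|\!|Q|\!|\!|,\ |\!|\!|V|\!|\!|\le1/L .$$
The right side of (12), minus $D$, therefore has norm $O(1/L)$. Its terms with order at most $P$ and $|I|\le\ell'$ are diagonal by construction, and we add them to $D$. The others form $V'$, and they obey $\|V'^I\|\le e^{-\kappa'\max(|I|,\ell')}$. Put $U_B'=U_Be^{-A_B}$.

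The prefactor in the bound on $D^I$ starts at $L^{1/2}$ and grows by at most one per step. This proves (H1).

The changes of $D_B$ and $U_B$ have norm at most $L^{-c\ell/2}$. For $D_B$ this is negligible compared with (11), which proves (H2). Summing over scales proves (H3).

Stop at the first scale $\ell\ge L$. By (F), $H$ has simple spectrum, with eigenvectors
$$\psi_\sigma=U^1e^{-A^{(0)}}e^{-A^{(1)}}\cdots|\sigma\rangle+O(L^{-cL/2}),\qquad\|A^{(j),I}\|\le L^{-c\max(|I|,\ell_j/2)}.\tag{15}$$

## VI. FOCK-SPACE STRUCTURE OF THE EIGENSTATES

*Proof of Theorem 1(a).* By (H3) and (15), it suffices to consider $\chi=U^1|\sigma\rangle$. Let $\mathsf P_i$ project spin $i$ onto its factor in $\varphi_\sigma$. These projections commute, so
$$1-|\langle\varphi_\sigma|\chi\rangle|^2\le\sum_i\|(1-\mathsf P_i)\chi\|^2.$$
The $i$th term can be evaluated exactly in a box $B$ around $i$ with $|B|\le m$. By Lemmas 2 and 3, it is at most $C(a_B^2+\zeta^{2\ell_0})$. The sum tends to zero uniformly in $\sigma$. ∎

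*Proof of Theorem 2.* Let $N(O)$ be the $\gamma$th power of the operator quasi-norm of $O$ for $\|\psi\|_{2q}=\mathrm{IPR}_q^{1/2q}$. This quantity is subadditive and submultiplicative. Matrix units are contractions, so $N(O)\le4^{|I|}\|O\|^\gamma$ for $O$ acting on $I$. Applying an invertible $O$ changes $\log\mathrm{IPR}_q$ by at most $C\log\max(N(O),N(O^{-1}))$.

Let $\Phi_B=\prod_{j\text{ odd}}G_j\prod_{j\text{ even}}G_j$ and $\mathcal Y_B=U_B^1\Phi_B^\dagger$. The main term of (15) equals
$$\mathcal Y\;\Big(\prod_je^{-\Phi A^{(j)}\Phi^\dagger}\Big)\;\Phi|\sigma\rangle .$$
The remainder in (15) is superexponentially small in $L$, so it is negligible in $\|\cdot\|_{2q}$ as well. We treat the three factors in turn.

*First factor.* Write $\mathcal Y$ as the ordered product of the operators $\mathcal Y_{[1,x]}\mathcal Y_{[1,x-1]}^\dagger$. Since $\mathcal Y$ is a local circuit, all gates far from $x$ cancel in such a factor. For large $m$, it equals $\mathcal Y_B\mathcal Y_{B\setminus\{x\}}^\dagger$ with $B=[\max(1,x-m+1),x]$.

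Lemmas 2 and 3 and Eq. (7) give $\|\mathcal Y_B-1\|\le C(a_B+\zeta^{\ell_0})$. Hence
$$\log N(\mathcal Y^{\pm1})\le C\sum_Ba_B^\gamma+CL\zeta^{\gamma\ell_0}.$$

*Second factor.* Conjugation by $\Phi$ enlarges supports by at most four sites. By (15),
$$\sum_jN(\Phi A^{(j)}\Phi^\dagger)\le L^{3-c\gamma\ell_0/4}.$$
Expanding the exponentials shows that the change in $\log\mathrm{IPR}_q$ is at most a constant times this quantity.

*Third factor.* The even gates act first and produce the even factors of $\varphi_\sigma$. Summing over the odd spins gives
$$\frac{\mathrm{IPR}_q(\Phi|\sigma\rangle)}{\mathrm{IPR}_q(\varphi_\sigma)}=\Big\langle\prod_{j\text{ odd}}e^{(1-q)[s_q(\xi_j(\tau))-s_q(\xi_j(\sigma))]}\Big\rangle_\tau .$$
The even spins $\tau_i$ are independent in this average, with weights proportional to the $2q$th powers of the moduli of their amplitudes. Thus $\tau_i\ne\sigma_i$ with probability $O(t_i^\gamma)$.

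Each exponent is $O(t_j^\gamma)$, and it vanishes unless a neighbor of $j$ is flipped. Independence gives an upper bound and Jensen's inequality a lower bound. Together they show that the logarithm of the ratio is $O(\sum_j(t_jt_{j+1})^\gamma)=O(\sum_Ba_B^\gamma)$.

Since $W$ is polynomially bounded, we can choose $\ell_0$ so that the terms containing it are smaller than $LW^{-2\gamma}$. Lemma 2 then gives (4). ∎

## VII. WEAKER DISORDER

*Proof of Theorem 1(b).* With the stated probability, there are adjacent sites with $|h_i|,|h_{i+1}|\le1$. Suppose that an eigenvector is within $\eta\le1$ of a product state $\phi=\bigotimes_j\phi_j$.

For $O$ on these two sites with $\|O\|=1$, the commutator $[H,O]$ has bounded norm and zero expectation in the eigenvector. Hence $|\langle\phi|[H,O]|\phi\rangle|\le C\eta$.

Put $x_j=\langle\phi_j|X|\phi_j^\perp\rangle$ and $z_j=\langle\phi_j|Z|\phi_j^\perp\rangle$. Choose $O=|\phi_j^\perp\rangle\langle\phi_j|$ for $j=i,i+1$, and then the product of these two operators. We obtain
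$$|x_j+\bar\xi_jz_j|\le C\eta,\qquad|J_iz_iz_{i+1}|\le C\eta,$$
where the mean fields satisfy $|\bar\xi_j|\le1+2J$. At one of the two sites, both $x_j$ and $z_j$ are therefore $O(\sqrt\eta)$. But $|x_j|^2+|z_j|^2=2-\langle X_j\rangle^2-\langle Z_j\rangle^2\ge1$. So $\eta$ is bounded below. ∎

*Proof of Proposition 4.* The number $n$ of sites with $|h_i|\le1$ diverges in probability. Fix $\sigma$, and let $\mathcal F$ count the flips relative to $\sigma$ among these sites, in the state $e^{-\mathrm iHt}|\sigma\rangle$.

The flip probability of each such site is $t^2+O(|t|^3)$. The remainder is uniform, because the triple commutator of $H$ with $Z_i$ contains no field other than $h_i$. Thus $\langle\mathcal F\rangle\ge nt^2/2$ for $|t|\le t_0$, with $t_0$ depending only on $J$.

The Lieb–Robinson bound holds with constants independent of on-site terms [16]. It implies that a product state evolved for a bounded time has exponentially decaying connected correlations [17]. Hence $\operatorname{Var}\mathcal F\le Cn$, and Chebyshev's inequality gives
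$$|\langle\sigma|e^{-\mathrm iHt}|\sigma\rangle|^2\le\min\big(1,C/(nt^4)\big).$$
Average this over a normalized triangular kernel on $[-t_0,t_0]$. The right side becomes $O(n^{-1/4})$. The kernel has a nonnegative Fourier transform, so the left side is at least $|\langle\sigma|\psi\rangle|^4$ for every eigenvector $\psi$. Finally, $S_q\ge-\log\max_\sigma|\langle\sigma|\psi\rangle|^2$. ∎

## VIII. CONCLUSION

The interacting Ising chain has two distinct scales at strong disorder. Its eigenstates factorize when $W\gg\sqrt L$, because adjacent resonant spins disappear. For $q>1/2$ they localize in Fock space only when $W\gtrsim L$, where the number of single resonant spins becomes bounded. Between these scales the fractal dimensions are self-averaging, with explicit Gaussian fluctuations. At $W\sim L$ they pass through a compound Poisson crossover. The interaction enters through the local fields of each eigenstate but drops out of these limit laws.

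The results are asymptotic in $L$, and the constants in the proof have not been optimized. They do not establish an MBL phase at fixed $W$, and they do not address the jump of $D_q$ at the MBL transition discussed in Ref. [1]. Extending the method to that regime would require control of resonant regions of unbounded size.
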